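\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Tr}{\mathsf T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[2]{\par\medskip\noindent\textit{\underline{Step #1.} #2}\par\smallskip}

\title[The critical time scale in the elliptic regularization of the Stefan problem]{Strong convergence and the critical time scale in the elliptic regularization of the Stefan problem}
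\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paiano and Velichkov obtained the enthalpy solutions of the two-phase Stefan problem as weak limits of minimizers of space-time functionals with a transition layer of width $\eps$ and time scale $\tau=\eps^4$. With no further assumptions on the data, we prove that the temperatures, their spatial gradients and the mushy coefficients converge strongly, and we give error estimates. We also determine the exact range of the time scale: a suitable smoothing of the Heaviside function makes the scheme convergent if and only if $\tau/\eps\to0$. When $\tau/\eps\to\kappa$, a regular one-dimensional limit front with speed $c$ carries the latent heat $2/\sqrt{1+\kappa c^2}$ instead of $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we sharpen the convergence theorem of Paiano and Velichkov \cite[Theorem 1.7]{PVa} for the elliptic regularization of the two-phase Stefan problem. Their functionals contain two small scales: the width $\eps$ of the range of temperatures over which the latent heat is spread, and the time scale $\tau$ of an exponential weight. For $\tau=\eps^4$, they show that the temperatures converge weakly in $H^1$ and that the mushy coefficients converge weakly-$\ast$. We prove that the spatial gradients and the mushy coefficients converge strongly, the latter locally uniformly for positive times, and we estimate the errors. We then replace the condition $\tau=\eps^4$ by $\tau=o(\eps)$, and we show that this cannot be weakened.

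\medskip
\noindent The introduction is organized as follows.
\begin{itemize}
\item Sections \ref{sub:notation} and \ref{sub:def} fix the setting and the notion of solution.
\item Section \ref{sub:main} contains the main result (Theorem \ref{t:main}) and its relation to earlier work.
\item Section \ref{sub:critical} concerns the critical time scale (Theorem \ref{t:law} and Corollary \ref{c:sharp}).
\item Sections \ref{sub:ideas} and \ref{sub:plan} describe the method and the structure of the paper.
\end{itemize}

\subsection{Notation}\label{sub:notation}

\noindent\textit{\underline{Data.}}
The set $D\subset\R^d$ is an arbitrary open set and $D_T:=D\times(0,T)$. We put $V:=H^1_0(D)$ in the Dirichlet case and $V:=H^1(D)$ in the Neumann case. We are given
\begin{itemize}[--]
\item an initial temperature $g\in H^1_{loc}(D)$ with $\nabla g\in L^2(D;\R^d)$;
\item a measurable melting temperature $u_M:D\to\R$;
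\item a measurable function $h:D\to[-1,1]$ and a heat source $F\in L^2(D;\R^d)$.
\end{itemize}
We set
\[
E_0:=\|\nabla g+F\|_{L^2(D)}^2,\qquad
\mu_0:=\ind_{\{g>u_M\}}-\ind_{\{g<u_M\}}+h\,\ind_{\{g=u_M\}}.
\]

\noindent\textit{\underline{Function spaces.}}
Let $\Xc_T:=H^1(0,T;L^2(D))\cap L^2(0,T;V)$ and
\[
\Uc:=\big\{u:\ u-g\in\Xc_T\text{ for all }T>0,\ u(\cdot,0)=g\big\}.
\]
For $g\in H^1(D)$, these are the Dirichlet and Neumann classes of \cite{PVa}. We write $u_n\rightharpoonup u$ in $\Uc$ if $u_n-u\rightharpoonup0$ in every $\Xc_T$.

\medskip
\noindent\textit{\underline{Conventions.}}
We write $u(t)=u(\cdot,t)$, $[y]_-:=\max\{-y,0\}$ and $\Tr_k(y):=\max\{-k,\min\{y,k\}\}$. The function $p:=\Tr_1$ is called the \emph{ramp}. A double integral with no domain is taken over $D\times(0,+\infty)$.

\subsection{Enthalpy solutions - definition}\label{sub:def}

\begin{definition}[Enthalpy solution]\label{d:sol}
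An \emph{enthalpy solution} is a pair $(u,\mu)$, with $u\in\Uc$ and $\mu:[0,+\infty)\to L^\infty(D)$ weakly-$\ast$ continuous, such that for every $t\ge0$:
\begin{enumerate}[(i)]
\item $|\mu(t)|\le1$ and $\mu(t)\,(u(t)-u_M)=|u(t)-u_M|$ almost everywhere in $D$;
\item for every $\xi\in V$ with bounded support,
\begin{equation}\label{e:weak}
\int_D\big(u(t)-g+\mu(t)-\mu_0\big)\,\xi+\int_0^t\!\!\int_D(\nabla u+F)\cdot\nabla\xi=0.
\end{equation}
\end{enumerate}
\end{definition}

In particular $\mu(0)=\mu_0$. By Lemma \ref{l:test} below, such a pair satisfies the integral identity of \cite[Definition 1.3]{PVa}. The two formulations are equivalent in the Dirichlet case. In the Neumann case they are equivalent whenever the restrictions of the functions in $C^\infty_c(\R^d)$ are dense in $H^1(D)$; otherwise \eqref{e:weak} admits more test functions.

\subsection{Strong convergence of the elliptic regularization scheme}\label{sub:main}
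We first describe the smoothings of the ramp that we allow.

\begin{definition}[Admissible profiles]\label{d:profile}
For small $\eps\in(0,1)$, let $P_\eps\in C^\infty(\R)$ be odd, concave on $[0,+\infty)$, and such that $0\le P_\eps'\le2$. Set
\begin{gather*}
\ell_\eps:=\int_0^{+\infty}(P_\eps')^2,\qquad Q_\eps(s):=\frac1{\ell_\eps}\int_0^s(P_\eps')^2,\\
\sigma_\eps:=\sup_{s\in\R}\,(1+|s|)\big(|P_\eps-p|+|Q_\eps-p|\big)(s),\qquad
\Lambda_\eps:=1+\sup_{s\in\R}\,(1+\eps|s|)\frac{|P_\eps'(s)P_\eps''(s)|}{\eps+P_\eps'(s)^2}.
\end{gather*}
The family $\{P_\eps\}$ is \emph{admissible} if $|\ell_\eps-1|\le\eps$, the numbers $\sigma_\eps$ and $\Lambda_\eps$ are finite, and $\sigma_\eps\to0$ as $\eps\to0$.
\end{definition}

For an admissible family, the functions
\[
p_\eps(z,x):=P_\eps\Big(\frac{z-u_M(x)}{\eps}+h(x)\Big)
\]
form a two-sided Heaviside approximation in the sense of \cite[Definition 1.5]{PVa}. For $\tau>0$ and $u\in\Uc$ we define
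\begin{equation}\label{e:functional}
\Fc_{\eps,\tau}(u):=\iint\frac{e^{-t/\tau}}{\tau}\Big\{\tau\Big[|\de_tu|^2+\eps\,|\de_t(p_\eps(u,x))|^2\Big]+|\nabla u+F|^2\Big\}\,dx\,dt .
\end{equation}
Up to the additive constant $\|F\|_{L^2}^2$, the functional of \cite{PVa} corresponds to
\begin{equation}\label{e:PV}
\tau=\eps^4,\qquad P_\eps=\varrho_\eps*p,
\end{equation}
where $\varrho_\eps(s)=\eps^{-1}\varrho(s/\eps)$ and $\varrho\in C_c^\infty(-1,1)$ is an even nonnegative mollifier.

\begin{theorem}[Strong convergence and error estimates]\label{t:main}
Let the data be as in Section \ref{sub:notation}, let $\{P_\eps\}$ be admissible, and let $\tau=\tau(\eps)$ satisfy
\begin{equation}\label{e:theta}
\vartheta_\eps:=\frac{\tau}{\eps}\,\Lambda_\eps\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
Let $u_\eps$ be any minimizer of $\Fc_{\eps,\tau}$ in $\Uc$, and let $\mu_\eps:=p_\eps(u_\eps,\cdot)$. Then the following hold, for every $T>0$ and every set $K\subset D$ of finite measure.
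\begin{enumerate}[(i)]\setlength{\itemsep}{5pt}
\item\label{i:limit} \textbf{The limit problem.} There is exactly one enthalpy solution $(u,\mu)$, and $u_\eps\rightharpoonup u$ in $\Uc$. For every $t\ge0$ we have $u(t)-g\in V$ and
\begin{equation}\label{e:energy-limit}
\|\nabla u(t)+F\|_{L^2(D)}^2+2\|\de_tu\|_{L^2(D_t)}^2\le E_0 .
\end{equation}
\item\label{i:temp} \textbf{Strong convergence of the temperature.} For $1\le q<2$,
\[
u_\eps-u\to0\ \text{ in }C([0,T];L^q(K)),\qquad \nabla u_\eps\to\nabla u\ \text{ in }L^q(K\times(0,T)).
\]
One may take $q=2$ if $K$ is compact and $u_M\in L^\infty_{loc}(D)$.
\item\label{i:mushy} \textbf{Strong convergence of the mushy coefficient.} We have $\mu_\eps(0)\to\mu_0$ in $L^1(K)$ and
\begin{equation}\label{e:uniform}
\lim_{\eps\to0}\ \sup_{t_0\le t\le T}\|\mu_\eps(t)-\mu(t)\|_{L^1(K)}=0\qquad\text{for every }t_0\in(0,T).
\end{equation}
In particular, $\mu\in C((0,+\infty);L^1(K))$. Moreover, \eqref{e:uniform} holds with $t_0=0$ for all $K$ if and only if $\mu(t)\to\mu_0$ in $L^1_{loc}(D)$ as $t\to0$. This is the case if $|\mu_0|=1$ almost everywhere.
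\item\label{i:rate} \textbf{Error estimates.} Let $|D|<+\infty$ and $r_\eps:=\sigma_\eps+\vartheta_\eps+\|\mu_\eps(0)-\mu_0\|_{L^1(D)}$. There is $C=C(T,|D|,E_0)$ such that, whenever $\vartheta_\eps\le1$ and $k>0$,
\begin{gather}
\iint_{D_T}|u_\eps-u|\min\{|u_\eps-u|,k\}\le C(\eps+k\,r_\eps),\qquad
\|u_\eps-u\|_{L^1(D_T)}\le C(\sqrt\eps+r_\eps),\label{e:rate-u}\\
\|\mu_\eps-\mu\|_{L^2(D_T)}^2\le C(\eps+r_\eps)+C\inf_{\zeta\in L^2(0,T;V)}\Big\{\|\mu-h-\zeta\|_{L^1(D_T)}+\eps\|\zeta\|_{L^2(0,T;V)}^2\Big\}.\label{e:rate-mu}
\end{gather}
\end{enumerate}
\end{theorem}

The restriction $t_0>0$ in \eqref{e:uniform} cannot be removed (Example \ref{ex:layer}). Replacing $h$ by $\mu_0$ does not change the limit problem. With this choice $p((g-u_M)/\eps+h)=\mu_0$, and so $|\mu_\eps(0)-\mu_0|\le\sigma_\eps$. Together with Lemma \ref{l:profiles}, this gives the following.

\begin{corollary}[The original scheme]\label{c:original}
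Theorem \ref{t:main} applies to the scheme \eqref{e:PV}, and to the same profiles with any $\tau=o(\eps^{5/2})$. For \eqref{e:PV}, if $|D|<+\infty$ and $h=\mu_0$, then $r_\eps=O(\eps)$ and
\[
\|u_\eps-u\|_{L^1(D_T)}\le C(T,|D|,E_0,\varrho)\,\sqrt\eps .
\]
\end{corollary}

\begin{remark}[On parabolic approximations]
Enthalpy solutions go back to Kamin \cite{Kam} and Oleinik \cite{Ole}. For the parabolic equation with smoothed enthalpy, which formally corresponds to $\tau=0$, the rate $\sqrt\eps$ for the temperature is due to Jerome and Rose \cite{JR} and to Nochetto \cite{Noc}. Stability results that are uniform in time can be found in \cite{DET}. These results do not cover the minimizers of \eqref{e:functional}, whose equation is of second order in time and contains a term quadratic in $\de_tu_\eps$.
\end{remark}

\begin{remark}[On weighted energy-dissipation functionals]
Functionals with an exponential weight have an extensive theory: see \cite{MS} for gradient flows in Hilbert spaces, with error estimates, \cite{AS,LM} for doubly nonlinear equations, and \cite{RSSS,GQ} for metric spaces. The particular feature of \eqref{e:functional} is that its dissipation depends on the state and blows up as $\eps\to0$.
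\end{remark}

\begin{remark}[On the continuity of the mushy coefficient]
Paiano and Velichkov \cite[Theorem 1.1]{PVb} proved that $\mu-\mu_0\in C([0,+\infty);L^1(D))$ for the homogeneous Dirichlet problem with $u_M=0$, $F=0$ and $g\in L^1(D)$. For general data, \ref{i:mushy} gives local strong continuity at all positive times, while Example \ref{ex:layer} shows that it may fail at $t=0$.
\end{remark}

\subsection{The critical time scale}\label{sub:critical}
Condition \eqref{e:theta} forces $\tau=o(\eps)$. For larger $\tau$ the minimizers still have weak limits, but the free boundary condition changes.

\begin{theorem}[The effective Stefan condition]\label{t:law}
Let $D\subset\R$ be an open interval, let $u_M=h=F=0$, and let $\{P_\eps\}$ be admissible. Suppose that, along a sequence $\eps\to0$, we have $\tau\to0$ and $\tau/\eps\to\kappa\in[0,+\infty]$, and that minimizers $u_\eps$ of $\Fc_{\eps,\tau}$ satisfy $u_\eps\rightharpoonup u$ in $\Uc$. Let $u$ be continuous near $(x_0,t_0)\in D\times(0,+\infty)$. Assume that there are $\alpha^+,\alpha^->0$ and a $C^2$ function $\gamma$, with $\gamma(t_0)=x_0$ and $c:=\gamma'(t_0)\ne0$, such that
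\[
u(x,t)=\big(\alpha^\pm+o(1)\big)\big(\gamma(t)-x\big)\quad\text{in }\{\pm(\gamma(t)-x)\ge0\},\quad\text{as }(x,t)\to(x_0,t_0).
\]
Then
\begin{equation}\label{e:law}
\alpha^+-\alpha^-=\frac{2c}{\sqrt{1+\kappa c^2}},
\end{equation}
where the right-hand side is zero if $\kappa=+\infty$.
\end{theorem}

The Stefan condition is $\alpha^+-\alpha^-=2c$. It agrees with \eqref{e:law} only for $\kappa=0$.

\begin{corollary}[The sharp range of time scales]\label{c:sharp}
Let $d\ge1$ and $\tau(\eps)\to0$.
\begin{enumerate}[(a)]
\item If $\tau/\eps\to0$, there is an admissible family for which the conclusions of Theorem \ref{t:main} hold for all data, with $\sigma_\eps+\vartheta_\eps=O(\sqrt{\tau/\eps})$.
\item If $\tau/\eps\not\to0$, then for every admissible family there are minimizers that do not converge weakly in $\Uc$ to the temperature of the enthalpy solution. This happens for one fixed choice of data, with $g\in H^1(D)$.
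\end{enumerate}
\end{corollary}

\begin{remark}[What remains open]
For the particular profiles $\varrho_\eps*p$, Corollaries \ref{c:original} and \ref{c:sharp} leave the range $\eps^{5/2}\lesssim\tau\ll\eps$ undecided. We do not claim strong convergence of $\de_tu_\eps$. For $\kappa>0$ we describe the limit only at regular points in one dimension, which is enough for Corollary \ref{c:sharp}.
\end{remark}

\subsection{About the proofs}\label{sub:ideas}
The approximate enthalpy $e_\eps$ of a minimizer solves
\[
\de_te_\eps-\operatorname{div}(\nabla u_\eps+F)=\tau\,\de_{tt}e_\eps-R_\eps .
\]
The term $R_\eps$ is small in $L^1$. The term $\tau\de_{tt}e_\eps$ and the smoothing of the Heaviside function produce errors that are small in a quadratic sense. Our main tool is an inequality that accepts both kinds of error (Proposition \ref{p:stab}), at the price of truncating the difference of the temperatures at a level $k$. We use it with $k=\eps$, and we compare $u_\eps$ with $u+\eps\zeta$, where $\zeta$ is a smooth approximation of $\mu-h$. This resolves the temperature inside the transition layer, and hence the mushy coefficient.

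Several ingredients are borrowed. The energy estimate is that of Serra and Tilli \cite{ST}, as used in \cite{PVa}, where the function $Q_\eps$ also appears in a different normalization. The dual problem comes from the uniqueness proofs of \cite{Kam,Ole}; it was used for error estimates in \cite{NSV}, and a related lemma with $L^2$ sources is in \cite{BBM}. The corrector $\eps\zeta$ is in the spirit of the perturbed test functions of Evans \cite{Eva}. We also use Kato's inequality \cite{Kat} and the truncation method of Boccardo and Murat \cite{BM}. Theorem \ref{t:law} is proved by comparison with perturbed one-dimensional profiles, as is customary in singular perturbation problems \cite{CS}. Critical ratios between two small scales are known to occur for minimizing movements \cite{Bra}.

\subsection{Plan of the paper}\label{sub:plan}
Section \ref{s:profiles} deals with the profiles and the existence of minimizers, and Section \ref{s:energy} with the estimates that follow from minimality. The stability inequality and the uniqueness of the solutions are proved in Section \ref{s:stab}. Section \ref{s:conv} contains the proof of Theorem \ref{t:main}, and Section \ref{s:critical} those of Theorem \ref{t:law} and Corollary \ref{c:sharp}.

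\section{Admissible profiles and approximating problems}\label{s:profiles}

\subsection{Two families of profiles}

\begin{lemma}[Estimates on $\sigma_\eps$ and $\Lambda_\eps$]\label{l:profiles}\
\begin{enumerate}[(a)]
\item The family $P_\eps=\varrho_\eps*p$ is admissible, with $\sigma_\eps\le C\eps$ and $\Lambda_\eps\le C\eps^{-3/2}$.
\item For every positive $\delta=\delta(\eps)\to0$ there is an admissible family with $\sigma_\eps\le C\delta$ and $\Lambda_\eps\le C/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $P_\eps''(s)=\varrho_\eps(s+1)-\varrho_\eps(s-1)$. Thus $P_\eps'$ is even, equals $1$ on $[0,1-\eps]$, decreases on $[1-\eps,1+\eps]$, and vanishes afterwards. Since $\int_0^\infty P_\eps'=1$, we get $1-\eps\le\ell_\eps\le1$ and $\sigma_\eps\le C\eps$. The bound on $\Lambda_\eps$ follows from $|P_\eps''|\le C/\eps$ and $y/(\eps+y^2)\le1/(2\sqrt\eps)$.

(b) Let
\[
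f(s):=\frac12\Big(\tanh\frac{s+1}\delta-\tanh\frac{s-1}\delta\Big),\qquad
\lambda:=\Big(\int_0^{+\infty}f^2\Big)^{-1},\qquad P_\eps(s):=\int_0^{\lambda s}f .
\]
The function $f$ is even and decreasing on $[0,+\infty)$, with $0<f<1$, $\int_0^\infty f=1$ and
\[
|f(s)-\ind_{[-1,1]}(s)|\le2e^{-2\left||s|-1\right|/\delta}.
\]
Hence $\lambda=1+O(\delta)$, $\ell_\eps=1$ and $\sigma_\eps\le C\delta$. Since $f$ is the convolution of $\ind_{[-1,1]}$ with $(2\delta)^{-1}\cosh^{-2}(\cdot/\delta)$, we have $|f'|\le2f/\delta$. So $|P_\eps''|\le4P_\eps'/\delta$ for small $\eps$. By concavity $|s|P_\eps'(s)\le1$, and therefore
\[
\Lambda_\eps\le1+\frac4\delta\,\sup_s\big(1+|s|P_\eps'(s)^2\big)\le1+\frac{12}\delta.\qedhere
\]
\end{proof}

\subsection{The minimization problem}
We fix an admissible family and set
\[
a_\eps(z,x):=1+\frac1\eps P_\eps'(s)^2,\qquad s=\frac{z-u_M(x)}\eps+h(x).
\]
The square bracket in \eqref{e:functional} equals $a_\eps(u,x)|\de_tu|^2$. Since $\de_za_\eps=2\eps^{-2}P_\eps'P_\eps''$ and $|s|P_\eps'(s)\le|P_\eps(s)|\le1$, we have
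\begin{equation}\label{e:a}
1\le a_\eps\le\frac5\eps,\qquad
(1+|z-u_M|)\,|\de_za_\eps|\le\frac{4\Lambda_\eps}{\eps}\,a_\eps,\qquad
(a_\eps-1)|z-u_M|\le3\sqrt{\eps a_\eps}.
\end{equation}

For all $\eps$ and $\tau$, the functional $\Fc_{\eps,\tau}$ has a minimizer in $\Uc$, as in \cite[Proposition 2.4]{PVa}. Indeed, the competitor $u\equiv g$ gives $0\le\inf\Fc_{\eps,\tau}\le E_0$. Hence a minimizing sequence has a subsequence such that $u_n\rightharpoonup u$ in $\Uc$ and $u_n\to u$ almost everywhere. Since $a_\eps$ is bounded and continuous in $z$, we get $\sqrt{a_\eps(u_n,\cdot)}\,\de_tu_n\rightharpoonup\sqrt{a_\eps(u,\cdot)}\,\de_tu$ in every $L^2(D_T)$. By lower semicontinuity, $u$ is a minimizer.

\section{Estimates for the minimizers}\label{s:energy}

To a minimizer $u_\eps$ of $\Fc_{\eps,\tau}$ we associate the functions
\begin{gather*}
s_\eps:=\frac{u_\eps-u_M}{\eps}+h,\qquad \nu_\eps:=Q_\eps(s_\eps),\\
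e_\eps:=u_\eps-g+\ell_\eps\big(\nu_\eps-\nu_\eps(0)\big),\qquad
R_\eps:=\frac\tau2\,\de_za_\eps(u_\eps,\cdot)\,|\de_tu_\eps|^2 .
\end{gather*}
Then $|\nu_\eps|\le1$ and $|\nu_\eps-\mu_\eps|\le\sigma_\eps$. Moreover $e_\eps=\int_g^{u_\eps}a_\eps(z,\cdot)\,dz$, so that $\de_te_\eps=a_\eps(u_\eps,\cdot)\,\de_tu_\eps$. We also set
\[
I_\eps(t):=\int_Da_\eps(u_\eps(t),\cdot)|\de_tu_\eps(t)|^2,\qquad L_\eps(t):=\int_D|\nabla u_\eps(t)+F|^2 .
\]

\begin{lemma}[Inner variation]\label{l:energy}
For almost every $t>0$,
\begin{equation}\label{e:energy}
L_\eps(t)+2\int_0^tI_\eps\le E_0+\tau I_\eps(t),\qquad\text{and}\qquad 2\int_0^{+\infty}I_\eps\le E_0 .
\end{equation}
Moreover,
\begin{equation}\label{e:R}
\iint|\de_te_\eps|^2\le\frac{3E_0}\eps,\qquad\iint\big(1+|u_\eps-u_M|\big)|R_\eps|\le\vartheta_\eps E_0 .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{ST} and \cite[Proposition 3.1]{PVa}, and we drop the index from $I_\eps$ and $L_\eps$. Let
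\[
E(t):=\frac1\tau\int_t^{+\infty}e^{-(r-t)/\tau}(\tau I+L)(r)\,dr\ge0 .
\]
Then $E(0)\le E_0$ and $\tau E'=E-\tau I-L$. Take $\psi$ with $\psi(0)=0$ and $\psi'\in C_c^\infty(0,+\infty)$, and consider the competitors $u_\eps(x,t+\lambda\psi(t))$. Changing variables in time and differentiating at $\lambda=0$, we find
\[
0=\int_0^{+\infty}e^{-t/\tau}\Big[\frac\psi\tau(\tau I+L)+\psi'(\tau I-L)\Big]dt=\int_0^{+\infty}e^{-t/\tau}\,\psi'\,(E+\tau I-L)\,dt .
\]
Hence $L=E+\tau I$ and $E'=-2I$, which gives \eqref{e:energy}. The bounds \eqref{e:R} follow from \eqref{e:a}.
\end{proof}

For $0\le t_1<t_2$, let $\eta=\eta_{t_1,t_2}$ be the solution of
\[
\eta+\tau\eta'=\ind_{(t_1,t_2)},\qquad\eta(0)=0 .
\]
Then $0\le\eta\le1$ and $\int_0^\infty\eta=t_2-t_1$. The function $\eta$ vanishes on $[0,t_1]$, and $e^{t/\tau}\eta$ is constant on $[t_2,+\infty)$. Using also \eqref{e:energy}, we have
\begin{equation}\label{e:eta}
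\int_0^{+\infty}|\eta-\ind_{(t_1,t_2)}|\le2\tau,\qquad\int_0^{+\infty}|\eta-\ind_{(t_1,t_2)}|\,L_\eps\le3\tau E_0 .
\end{equation}

\begin{lemma}[Outer variation]\label{l:outer}
Let $\phi$ be a bounded function that belongs to every $\Xc_T$ and satisfies $\iint e^{-t/\tau}(|\de_t\phi|^2+|\nabla\phi|^2)<+\infty$. Then, with $\eta=\eta_{t_1,t_2}$,
\begin{equation}\label{e:EL}
\int_{t_1}^{t_2}\!\!\int_D\de_te_\eps\,\phi+\iint\eta\,\Big[\tau\,\de_te_\eps\,\de_t\phi+(\nabla u_\eps+F)\cdot\nabla\phi+R_\eps\phi\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi:=e^{t/\tau}\eta\phi$ has the same properties as $\phi$ and vanishes at $t=0$. Since $a_\eps$ and $\de_za_\eps$ are bounded, we can differentiate $\Fc_{\eps,\tau}(u_\eps+\lambda\Phi)$ under the integral sign. This gives
\[
\iint e^{-t/\tau}\big[\tau\,\de_te_\eps\,\de_t\Phi+(\nabla u_\eps+F)\cdot\nabla\Phi+R_\eps\Phi\big]=0 .
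\]
It remains to use $\tau e^{-t/\tau}\de_t\Phi=\ind_{(t_1,t_2)}\phi+\tau\eta\,\de_t\phi$.
\end{proof}

\section{Stability and uniqueness}\label{s:stab}

\subsection{The dual problem}
We need two weights. Let $\chi:=1$ if $|D|<+\infty$, and $\chi(x):=e^{-|x|}$ otherwise. Let $\omega\in H^1(D)$ be the solution of
\begin{equation}\label{e:omega}
\int_D\nabla\omega\cdot\nabla\xi+\omega\xi=\int_D\chi\xi\qquad\text{for all }\xi\in H^1(D).
\end{equation}
By the weak and the strong maximum principles, $0<\omega\le1$. Testing with $\min\{j\omega,1\}$ and letting $j\to\infty$ gives $\int_D\omega\le\int_D\chi<+\infty$. If $|D|<+\infty$, then $\omega=1$.

We denote by $\Delta$ the self-adjoint operator on $L^2(D)$ such that $-\Delta$ is associated with the Dirichlet integral on $V$.

\begin{lemma}[Dual estimates]\label{l:dual}
Let $A:D_T\to[A_0,1]$ be measurable, with $A_0>0$, and let $\psi$ be measurable with $|\psi|\le k\omega\chi$. There is $\phi\in\Xc_T\cap L^2(0,T;\operatorname{dom}\Delta)$ such that
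\[
\de_t\phi+A\Delta\phi=-\psi,\qquad\phi(T)=0,\qquad|\phi|\le ke^T\omega,
\]
and, with a constant $C_T$ depending only on $T$,
\begin{equation}\label{e:dual}
\iint_{D_T}\frac1\chi\Big(A|\Delta\phi|^2+|\de_t\phi|^2+|\nabla\phi|^2\Big)\le C_T\iint_{D_T}\frac{\psi^2}{\chi A}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $A$ is piecewise constant in time. On each time interval, $A\Delta$ is self-adjoint and nonpositive in $L^2(dx/A)$, with form domain $V$. Solving backwards on one interval after the other, we obtain a solution with the stated regularity, which is continuous with values in $V$.

Let $\bar\phi:=k(e^{T-t}-1)\omega$ and $\xi:=\max\{\phi-\bar\phi,0\}$, so that $\xi(t)\in V$. By \eqref{e:omega}, $\int_D\nabla\bar\phi\cdot\nabla\xi\ge-\int_D\bar\phi\xi$. Since $A\le1$,
\[
\frac12\frac{d}{dt}\int_D\frac{\xi^2}A=\int_D\nabla\phi\cdot\nabla\xi+\int_D\frac{\bar\phi+k\omega-\psi}{A}\,\xi\ \ge\ \int_D|\nabla\xi|^2\ge0 .
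\]
As $\xi(T)=0$, we get $\phi\le\bar\phi$. In the same way $-\phi\le\bar\phi$.

Next, let $\rho:=\min\{1/\chi,n\}$, so that $|\nabla\rho|\le\rho$, and let $y(t):=\int_D\rho|\nabla\phi(t)|^2$. Mollification in time justifies the identity
\[
-\tfrac12y'=\int_D\de_t\phi\,(\rho\Delta\phi+\nabla\rho\cdot\nabla\phi).
\]
By the equation,
\[
\de_t\phi\,\Delta\phi\le-\frac A2|\Delta\phi|^2+\frac{\psi^2}{2A},\qquad|\de_t\phi|^2\le2A|\Delta\phi|^2+\frac{2\psi^2}A .
\]
Since $|\de_t\phi||\nabla\phi|\le\frac18|\de_t\phi|^2+2|\nabla\phi|^2$, we obtain
\[
-\frac12y'+\frac14\int_D\rho A|\Delta\phi|^2\le\frac34\int_D\rho\,\frac{\psi^2}A+2y .
\]
Gr\"onwall's lemma and the limit $n\to\infty$ give \eqref{e:dual}.

For general $A$, let $A_j$ be its averages over the dyadic subintervals of $(0,T)$. Then $A_0\le A_j\le1$ and $A_j\to A$ almost everywhere. The corresponding solutions $\phi_j$ are bounded in $\Xc_T\cap L^2(0,T;\operatorname{dom}\Delta)$; let $\phi$ be a weak limit of a subsequence. In $L^2(D_T)$ we have $A_j\Delta\phi_j\rightharpoonup A\Delta\phi$ and $\sqrt{A_j}\Delta\phi_j\rightharpoonup\sqrt A\Delta\phi$. The right-hand side of \eqref{e:dual} converges by dominated convergence. Thus $\phi$ has all the required properties.
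\end{proof}

\subsection{The stability inequality}
Let $\mathcal Y_T$ be the set of bounded $\phi\in\Xc_T$ with $\phi(T)=0$ and $\iint_{D_T}|\de_t\phi|^2/\chi<+\infty$. Note that $\de_t\phi\in L^1(D_T)$ for such $\phi$. We extend these functions by zero for $t>T$.

In the next statement, $U$ stands for a difference of temperatures and $N$ for a difference of mushy coefficients. No relation between their signs is assumed.

\begin{proposition}[Truncated stability inequality]\label{p:stab}
Let $U\in L^2(0,T;V)$, $N\in L^\infty(D_T)$ with $|N|\le2$, $\sqrt\chi\,S\in L^2(D_T)$, $H\in L^2(D_T;\R^d)$, $f\in L^1(D_T)$ and $W_0\in L^\infty(D)$. Suppose that, for all $\phi\in\mathcal Y_T$,
\begin{equation}\label{e:perturbed}
\iint_{D_T}\Big[-(U+N+S)\,\de_t\phi+(\nabla U+H)\cdot\nabla\phi\Big]=\iint_{D_T}f\phi+\int_DW_0\,\phi(0).
\end{equation}
Then, for every $k>0$,
\begin{multline}\label{e:stab}
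\iint_{D_T}\omega\chi\,(|U|+|N|)\min\{|U|,k\}\\
\le C_T\iint_{D_T}\chi\Big([UN]_-+S^2+|H|^2\Big)+C_T\,k\Big(\|f\|_{L^1(D_T)}+\int_D\omega|W_0|\Big).
\end{multline}
\end{proposition}

\begin{proof}
Let $X$ be the left-hand side of \eqref{e:stab}, which is finite. For $\lambda>0$, let $\phi\in\mathcal Y_T$ be given by Lemma \ref{l:dual} with
\[
A:=\frac{|U|+\lambda}{|U|+|N|+\lambda}\in\Big[\frac\lambda{\lambda+2},1\Big],\qquad\psi:=\omega\chi\,\Tr_k(U).
\]
Since $|U|/A\le|U|+|N|$, we have $\iint_{D_T}\psi^2/(\chi A)\le X$. The function
\[
Z:=U-A(U+N)=\frac{U|N|-|U|N-\lambda N}{|U|+|N|+\lambda}
\]
satisfies
\[
\frac{Z^2}A\le\frac{8[UN]_-^2+2\lambda^2N^2}{(|U|+|N|+\lambda)(|U|+\lambda)}\le8[UN]_-+4\lambda .
\]
Inserting $\phi$ in \eqref{e:perturbed} and using $-\de_t\phi=A\Delta\phi+\psi$, we get
\[
\iint_{D_T}(U+N)\psi=\iint_{D_T}\Big[Z\Delta\phi+S\,\de_t\phi-H\cdot\nabla\phi+f\phi\Big]+\int_DW_0\,\phi(0).
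\]
The left-hand side is at least $X-2\iint_{D_T}\chi[UN]_-$. By the Cauchy--Schwarz inequality and Lemma \ref{l:dual}, the right-hand side is at most
\[
C_T\sqrt X\,\Big(\iint_{D_T}\chi\big([UN]_-+\lambda+S^2+|H|^2\big)\Big)^{1/2}+ke^T\Big(\|f\|_{L^1(D_T)}+\int_D\omega|W_0|\Big).
\]
We absorb $\sqrt X$ by Young's inequality and let $\lambda\to0$.
\end{proof}

\subsection{Uniqueness of the enthalpy solution}

\begin{lemma}\label{l:test}
Let $(u,\mu)$ be an enthalpy solution and let $e:=u-g+\mu-\mu_0$. Then
\begin{equation}\label{e:weak-time}
\iint_{D_T}\big[-e\,\de_t\phi+(\nabla u+F)\cdot\nabla\phi\big]=0\qquad\text{for all }\phi\in\mathcal Y_T .
\end{equation}
Moreover, there is at most one enthalpy solution.
\end{lemma}

\begin{proof}
By a cut-off at infinity, \eqref{e:weak} holds for all $\xi\in V\cap L^1(D)$. We take $\xi=(\phi(t+\lambda)-\phi(t))/\lambda$ and integrate over $t\in(0,T)$. In the second term we move the difference quotient onto $\int_0^t(\nabla u+F)$. The limit $\lambda\to0$ gives \eqref{e:weak-time}.

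Given two solutions, $U=u_1-u_2$ and $N=\mu_1-\mu_2$ satisfy $UN\ge0$, and \eqref{e:perturbed} holds with $S$, $H$, $f$ and $W_0$ equal to zero. Hence $U=0$ by \eqref{e:stab}, and then $N=0$ by \eqref{e:weak}.
\end{proof}

\section{Strong convergence to the Stefan problem}\label{s:conv}

\subsection{The convergence argument}

\begin{proof}[Proof of Theorem \ref{t:main}]
The Dirichlet and the Neumann cases are treated together. We may assume $\vartheta_\eps\le1$, so that $\tau\le\eps\vartheta_\eps\le\eps$. We write $\|\cdot\|_\omega$ for the norm of $L^1(\omega\,dx)$. In Steps 2--4, the constants depend only on $T$, $E_0$ and $\int_D\chi$.

\step{1}{The weak limit: proof of \ref{i:limit}.}
By \eqref{e:energy}, $u_\eps-g$ is bounded in every $\Xc_T$, and
\begin{equation}\label{e:holder}
\|u_\eps(t)-u_\eps(t')\|_{L^2(D)}\le\sqrt{E_0|t-t'|}.
\end{equation}
Along a subsequence, $u_\eps\rightharpoonup u$ in $\Uc$. By Rellich's theorem and \eqref{e:holder}, $u_\eps-u\to0$ in $C([0,T];L^2(K))$ for every compact $K\subset D$. Since $u_\eps-u$ is bounded in $C([0,T];L^2(D))$, it also tends to zero in $C([0,T];L^1(\omega\,dx))$, and in $C([0,T];L^q(K))$ whenever $q<2$ and $|K|<+\infty$.

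By the definition of $\sigma_\eps$, we have $\nu_\eps(0)\to\mu_0$ and $\mu_\eps(0)\to\mu_0$ almost everywhere. Let $\xi\in V\cap L^\infty(D)$ have bounded support. From \eqref{e:EL} with $\phi=\xi$ and $(t_1,t_2)=(0,t)$, together with \eqref{e:R} and \eqref{e:eta}, we get
\[
\int_De_\eps(t)\,\xi\longrightarrow-\int_0^t\!\!\int_D(\nabla u+F)\cdot\nabla\xi .
\]
Since $|\nu_\eps|\le1$, it follows that for every $t\ge0$ the functions $\nu_\eps(t)$ converge weakly-$\ast$ to some $\mu(t)$, and that \eqref{e:weak} holds. The boundedness of $\xi$ is removed by truncation. Identity \eqref{e:weak} shows that $\mu$ is weakly-$\ast$ continuous. On the set $\{u(t)\ne u_M\}$, the functions $\nu_\eps(t)$ converge locally in measure to the sign of $u(t)-u_M$. Thus $(u,\mu)$ is an enthalpy solution. By Lemma \ref{l:test} it is the only one, so the whole family converges.

Averaging \eqref{e:energy} over $(t,t+r)$ and letting $\eps\to0$, we find
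\[
\frac1r\int_t^{t+r}\|\nabla u+F\|_{L^2(D)}^2+2\|\de_tu\|^2_{L^2(D_t)}\le E_0 .
\]
As $r\to0$, the averages of $u-g$ over $(t,t+r)$ are bounded in $V$ and converge to $u(t)-g$ in $L^2(D)$. This gives $u(t)-g\in V$ and \eqref{e:energy-limit}.

\step{2}{Convergence of $\mu_\eps$ in space-time, and proof of \ref{i:rate}.}
Fix $\zeta\in L^2(0,T;V)$ and set
\[
U:=u_\eps-u-\eps\zeta,\qquad N:=\nu_\eps-\mu,\qquad G:=\mu-h-\zeta .
\]
For $\phi\in\mathcal Y_T$ we write \eqref{e:EL} with $\eta=\eta_{0,T}$, integrate its first term by parts, and subtract \eqref{e:weak-time}. We obtain \eqref{e:perturbed} with
\begin{align*}
S&=\eps\zeta+(\ell_\eps-1)\big(\nu_\eps-\nu_\eps(0)\big)-\tau\eta\,\de_te_\eps, & f&=-\eta R_\eps,\\
H&=\eps\nabla\zeta-(1-\eta)(\nabla u_\eps+F), & W_0&=\nu_\eps(0)-\mu_0 .
\end{align*}
Let $\|\zeta\|$ be the norm in $L^2(0,T;V)$. Let $r_\eps:=\sigma_\eps+\vartheta_\eps+\|\mu_\eps(0)-\mu_0\|_\omega$; this tends to zero and agrees with the quantity in \ref{i:rate} when $|D|<+\infty$. By \eqref{e:R} and \eqref{e:eta},
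\[
\iint_{D_T}\chi(S^2+|H|^2)\le C\big(\eps^2\|\zeta\|^2+\eps^2+\tau\big),\qquad\|f\|_{L^1(D_T)}+\|W_0\|_\omega\le Cr_\eps .
\]

We now estimate $[UN]_-$. Let $y:=(u-u_M)/\eps$, so that $\mu y=|y|$ and
\begin{equation}\label{e:U}
\frac U\eps=(s_\eps-\mu)-y+G .
\end{equation}
We have $-Ny=|y|-\nu_\eps y\ge0$. Since $p$ is nondecreasing and $p(\mu)=\mu$, we also have
\[
N(s_\eps-\mu)=\big(p(s_\eps)-p(\mu)\big)(s_\eps-\mu)+(Q_\eps-p)(s_\eps)\,(s_\eps-\mu)\ge-\sigma_\eps .
\]
Therefore $[UN]_-\le\eps(\sigma_\eps+2|G|)$, and Proposition \ref{p:stab} gives
\begin{equation}\label{e:master}
\iint_{D_T}\omega\chi\,(|U|+|N|)\min\{|U|,k\}\le C\eps\Big(\eps+\sigma_\eps+\vartheta_\eps+\eps\|\zeta\|^2+\iint_{D_T}\chi|G|\Big)+Ck\,r_\eps .
\end{equation}

Next, $p(\mu+y)=\mu$ and $p$ is $1$-Lipschitz. Hence, by \eqref{e:U},
\[
|N|\le\sigma_\eps+|s_\eps-\mu-y|\le\sigma_\eps+\frac{|U|}\eps+|G| .
\]
Since $|N|\le2$, it follows that
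\[
N^2\le\frac2\eps|N|\min\{|U|,\eps\}+2\sigma_\eps+2|G| .
\]
Also $|\mu_\eps-\nu_\eps|^2\le2\sigma_\eps$. Taking $k=\eps$ in \eqref{e:master}, we conclude that
\begin{equation}\label{e:mu-weighted}
\iint_{D_T}\omega\chi\,|\mu_\eps-\mu|^2\le C\Big(\eps+r_\eps+\eps\|\zeta\|^2+\iint_{D_T}\chi\,|\mu-h-\zeta|\Big).
\end{equation}
We first let $\eps\to0$, and then let $\zeta\in C_c^\infty(D_T)$ tend to $\mu-h$ in $L^1(\chi\,dx\,dt)$. Since $\omega\chi>0$, both $\mu_\eps$ and $\nu_\eps$ converge to $\mu$ locally in measure. These functions are uniformly bounded, so, with $e$ as in Lemma \ref{l:test},
\begin{equation}\label{e:spacetime}
\int_0^T\|e_\eps(t)-e(t)\|_\omega\,dt\longrightarrow0\qquad\text{for all }T>0 .
\end{equation}

If $|D|<+\infty$, then $\omega=\chi=1$ and \eqref{e:mu-weighted} is \eqref{e:rate-mu}. With $\zeta=0$, the right-hand side of \eqref{e:master} is at most $C(\eps+\eps\sigma_\eps+kr_\eps)$. This gives the first inequality of \eqref{e:rate-u} for $k\ge\eps$. For $k<\eps$ that inequality follows from $\|u_\eps-u\|_{L^1(D_T)}\le C$. The second one follows by choosing $k=\sqrt\eps$, since $|U|\le k+k^{-1}|U|\min\{|U|,k\}$.

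\step{3}{For $\lambda>0$, the function $d_{\eps,\lambda}(t):=\|e_\eps(t+\lambda)-e_\eps(t)\|_\omega$ satisfies
\begin{equation}\label{e:contraction}
d_{\eps,\lambda}(t_2)\le d_{\eps,\lambda}(t_1)+C\big(\sqrt\lambda+\vartheta_\eps\big)\qquad\text{for }0\le t_1<t_2\le T .
\end{equation}}
In this step a superscript $\lambda$ denotes the translation $t\mapsto t+\lambda$, and $U:=u_\eps^\lambda-u_\eps$, $W:=e_\eps^\lambda-e_\eps$. These two functions have the same sign. The translated functions also satisfy \eqref{e:EL}, as one sees by applying Lemma \ref{l:outer} on $(t_1+\lambda,t_2+\lambda)$ to $\phi(\cdot,|t-\lambda|)$. We subtract the two identities and take $\phi=j\omega\Tr_{1/j}(U)$, which is admissible because $\omega\in H^1(D)\cap L^\infty(D)$. Since $|\phi|\le1$, \eqref{e:R} gives
\[
\int_{t_1}^{t_2}\!\!\int_D\de_tW\phi+\iint\eta\big[\tau\,\de_tW\de_t\phi+\nabla U\cdot\nabla\phi\big]\le2\vartheta_\eps E_0 .
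\]
We let $j\to\infty$ with $\eps$ fixed. The first term tends to $d_{\eps,\lambda}(t_2)-d_{\eps,\lambda}(t_1)$. For the second one we write
\[
\de_tW=a_\eps(u_\eps^\lambda,\cdot)\,\de_tU+\big(a_\eps(u_\eps^\lambda,\cdot)-a_\eps(u_\eps,\cdot)\big)\de_tu_\eps ,
\]
which gives
\[
\de_tW\,\de_t\phi\ge-\|\de_za_\eps\|_{L^\infty}\,|\de_tu_\eps|\,|\de_tU|\,\ind_{\{0<|U|<1/j\}} .
\]
The right-hand side tends to zero in $L^1$. Finally, $\nabla U\cdot\nabla\phi\ge j\Tr_{1/j}(U)\nabla U\cdot\nabla\omega$, and the latter converges to $\nabla|U|\cdot\nabla\omega$, with domination. By \eqref{e:omega} and \eqref{e:holder},
\[
\iint\eta\,\nabla|U|\cdot\nabla\omega\ge-\iint\eta\,\omega|U|\ge-T\|\omega\|_{L^2(D)}\sqrt{E_0\lambda}.
\]
This proves \eqref{e:contraction}.

\step{4}{Uniform convergence in time: proof of \ref{i:mushy}.}
Let $t\in[t_0,T]$ and $r\in(0,1)$. Averaging \eqref{e:contraction} over $t_1\in(0,t_0)$, we get
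\[
\Big\|e_\eps(t)-\frac1r\int_t^{t+r}e_\eps\Big\|_\omega\le\sup_{0<\lambda\le r}\frac1{t_0}\int_0^{t_0}d_{\eps,\lambda}+C\big(\sqrt r+\vartheta_\eps\big).
\]
By \eqref{e:spacetime} and the continuity of translations in $L^1$, the right-hand side tends to zero if we let first $\eps\to0$ and then $r\to0$. For fixed $r$, the averages $\frac1r\int_t^{t+r}e_\eps$ converge uniformly in $t$, again by \eqref{e:spacetime}. Hence $e_\eps$ is a Cauchy family in $C([t_0,T];L^1(\omega\,dx))$. By Step 1, its limit is $e(t)$ at every $t$. Subtracting the temperatures, we obtain $\sup_{[t_0,T]}\|\mu_\eps-\mu\|_\omega\to0$. This implies \eqref{e:uniform}, because for every $\delta>0$
\[
\|\mu_\eps(t)-\mu(t)\|_{L^1(K)}\le\delta^{-1}\|\mu_\eps(t)-\mu(t)\|_\omega+2\,|K\cap\{\omega<\delta\}| .
\]

Each $\mu_\eps$ belongs to $C([0,T];L^1(K))$. So $\mu$ is strongly continuous for $t>0$, and also at $t=0$ if \eqref{e:uniform} holds with $t_0=0$. Conversely, suppose that $\mu(t)\to\mu_0$ in $L^1_{loc}(D)$. Then $\|e(t)\|_\omega\to0$ as $t\to0$. For $0\le t\le r$, \eqref{e:contraction} and $e_\eps(0)=0$ give
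\[
\|e_\eps(t)\|_\omega\le\|e_\eps(t+r)\|_\omega+d_{\eps,r}(t)\le2\sup_{[r,2r]}\|e_\eps\|_\omega+C\big(\sqrt r+\vartheta_\eps\big).
\]
The right-hand side tends to zero if we let first $\eps\to0$ and then $r\to0$. Thus the convergence is uniform on $[0,T]$. Finally, if $|\mu_0|=1$, then $|\mu(t)-\mu_0|=1-\mu_0\mu(t)$, which tends to zero in $L^1_{loc}(D)$ by weak-$\ast$ continuity.

\step{5}{Convergence of the gradients: proof of \ref{i:temp}.}
Fix a nonnegative $\xi\in C_c^\infty(D)$. We use \eqref{e:EL} on $(0,T)$ with $\phi=\xi\,\Tr_k(u_\eps-w)$, in two situations:
\begin{enumerate}[(a)]
\item $k=1$ and $w=u$;
\item $u_M\in L^\infty_{loc}(D)$, $k=+\infty$ and $w=\Tr_j(u)$, where $j>\|u_M\|_{L^\infty(\operatorname{spt}\xi)}$.
\end{enumerate}
In case (b), $|\phi|\le C_{j,\xi}(1+|u_\eps-u_M|)$. So, thanks to \eqref{e:R}, identity \eqref{e:EL} for $k=+\infty$ follows from the one for finite $k$ by dominated convergence. In both cases, \eqref{e:R} shows that the integrals of $\eta R_\eps\phi$ and $\eta\tau\de_te_\eps\de_t\phi$ are $O(\vartheta_\eps)$ and $O(\tau/\sqrt\eps)$, respectively.

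We claim that $\iint_{D_T}\de_t\nu_\eps\,\phi\to0$. Let $\phi_*:=\xi\,\Tr_k(u_M-w)$. By the last inequality in \eqref{e:a},
\[
\ell_\eps|\de_t\nu_\eps|\,|\phi-\phi_*|\le\xi\,(a_\eps-1)\,|u_\eps-u_M|\,|\de_tu_\eps|\le3\xi\sqrt{\eps a_\eps}\,|\de_tu_\eps|,
\]
which tends to zero in $L^1(D_T)$. On the other hand, $\mu\phi_*=-|\phi_*|$ and $\mu\,\de_t\phi_*=-\de_t|\phi_*|$. Integrating by parts in time, we get
\[
\iint_{D_T}\de_t\nu_\eps\,\phi_*\longrightarrow\int_D\mu\,\phi_*\Big|_{t=0}^{T}-\iint_{D_T}\mu\,\de_t\phi_*=0,
\]
and the claim follows.

We have $\|\nabla\phi(t)\|_{L^2(D)}^2\le C(1+t+L_\eps(t))$, with $C$ independent of $\eps$ and $t$. By \eqref{e:eta} and the exponential decay of $\eta$, we may therefore replace $\eta$ by $\ind_{(0,T)}$ in the gradient term, with an error $o(1)$. Moreover, $\Tr_k(u_\eps-w)\to u-w$ in $L^2(\operatorname{spt}\xi\times(0,T))$. Hence
\[
\iint_{D_T}\xi\,(\nabla u_\eps+F)\cdot\nabla\Tr_k(u_\eps-w)\longrightarrow-\iint_{D_T}(u-w)\big[\xi\,\de_tu+(\nabla u+F)\cdot\nabla\xi\big].
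\]

In case (a) the limit is zero. Since $\nabla\Tr_1(u_\eps-u)\rightharpoonup0$ in $L^2(D_T)$, we obtain
\[
\iint_{D_T}\xi\,|\nabla\Tr_1(u_\eps-u)|^2\longrightarrow0 .
\]
Thus $\nabla u_\eps\to\nabla u$ locally in measure. The bound in $L^2(D_T)$ then gives convergence in $L^q(K\times(0,T))$ for $q<2$. In case (b), we write $u_\eps-w=(u_\eps-u)+(u-\Tr_j(u))$ and use $\nabla u_\eps\rightharpoonup\nabla u$ to obtain
\[
\limsup_{\eps\to0}\iint_{D_T}\xi\,|\nabla(u_\eps-u)|^2\le C\Big(\iint_{(\operatorname{spt}\xi\times(0,T))\cap\{|u|>j\}}u^2+|\nabla u|^2\Big)^{1/2},
\]
with $C$ independent of $j$. The right-hand side tends to zero as $j\to\infty$. The convergence of $u_\eps$ itself was shown in Step 1, so the proof is complete.
\end{proof}

\subsection{The initial time}

\begin{example}[A mushy coefficient that is not strongly continuous at $t=0$]\label{ex:layer}
Consider the Dirichlet problem in $D=(0,2\pi)$ with $g=u_M=h=0$ and
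\[
F(x):=\sum_{n\ge1}2^{-n}\cos(\lambda_nx).
\]
Let $F_n$ be the sum of the first $n-1$ terms and let $t_n:=2^n/\lambda_n$. We choose the integers $\lambda_n$ increasing so fast that $t_n\to0$ and $t_n\|F_n'\|_{L^\infty}\le\frac12$. We claim that $\mu(t)$ does not converge to $\mu_0=0$ in $L^1(D)$ as $t\to0$.

Integrating by parts the term with $F_n$, we have at every time
\begin{equation}\label{e:lacunary}
\Big|\int_DF\,\de_xu\Big|\le\frac1{2t_n}\|u\|_{L^1(D)}+C2^{-n}\|\de_xu\|_{L^2(D)}.
\end{equation}
Let $J_n:=\|\de_xu\|_{L^2(D_{t_n})}$. We take $\xi=u(t)$ in \eqref{e:weak} and integrate over $(0,t_n)$. Dropping the nonnegative terms $\iint_{D_{t_n}}u^2$ and $\frac12\|\int_0^{t_n}\de_xu\|_{L^2(D)}^2$, we get $\iint_{D_{t_n}}|u|\le-\iint_{D_{t_n}}tF\de_xu$. By \eqref{e:lacunary},
\[
\iint_{D_{t_n}}|u|\le C2^{-n}t_n^{3/2}J_n .
\]
By \eqref{e:energy-limit}, $J_n^2\le-2\iint_{D_{t_n}}F\de_xu$. Using \eqref{e:lacunary} again, we find $J_n\le C2^{-n}\sqrt{t_n}$, that is, $\lambda_nJ_n\le Ct_n^{-1/2}$.

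Now take $\xi=\sin(\lambda_nx)$ and $t=t_n$ in \eqref{e:weak}. We have $t_n\int_DF\xi'=\pi$. Moreover, $\de_xu=0$ almost everywhere on $\{u=0\}$, and $|\mu|=1$ elsewhere. Therefore
\[
\pi\le\|u(t_n)+\mu(t_n)\|_{L^1(D)}+C\Big(\frac1{t_n}\int_0^{t_n}\|\mu(t)\|_{L^1(D)}\,dt\Big)^{1/2}.
\]
Since $u(t_n)\to0$ in $L^2(D)$, the claim follows.
\end{example}

\section{The free boundary condition at the critical scale}\label{s:critical}

\subsection{The effective latent heat}
We use the following classical result \cite[Chapter 4]{LU}. Consider a scalar equation $\operatorname{div}(\mathsf A(u)Du)=\mathsf b(u,Du)$, where $\mathsf A$ is smooth and uniformly elliptic, and $\mathsf b$ is a polynomial of degree two in $Du$ with smooth coefficients. Then every bounded $H^1$ weak solution is smooth in the interior.

\begin{proof}[Proof of Theorem \ref{t:law}]
Here $a:=a_\eps$ is an even function of $z$ alone, nonincreasing in $|z|$. Let $\ell_*:=2/\sqrt{1+\kappa c^2}$. The transformation $u(x,t)\mapsto-u(-x,t)$ preserves the form of the functional, exchanges $\alpha^+$ and $\alpha^-$, and changes the sign of $c$. So it is enough to rule out the inequality $\alpha^+-\alpha^->c\,\ell_*$. We assume that it holds, and we choose $\alpha$ such that
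\begin{equation}\label{e:alpha}
\alpha>\alpha^-\qquad\text{and}\qquad0<\alpha+c\,\ell_*<\alpha^+ .
\end{equation}

\step{1}{Regularity of the minimizers.}
Let $B\Subset D\times(0,+\infty)$ be a disc, and suppose that $|u_\eps|\le k$ on $\de B$. Then $|u_\eps|\le k$ in $B$, since otherwise replacing $u_\eps$ by $\Tr_k(u_\eps)$ in $B$ would lower the energy. An $H^1$ function of two variables is bounded on almost every circle with a given center, so $u_\eps$ is locally bounded. By the result quoted above, $u_\eps$ is a smooth solution of the Euler--Lagrange equation
\begin{equation}\label{e:strong}
a(u_\eps)\,\de_tu_\eps-\tau a(u_\eps)\,\de_{tt}u_\eps-\frac\tau2a'(u_\eps)\,|\de_tu_\eps|^2-\de_{xx}u_\eps=0 .
\end{equation}

\step{2}{A change of the dependent variable.}
Let $m:=\sqrt{1+\tau c^2a}$ and $b:=1-m^{-2}$. Then $0\le b\le1$ and $\int_\R|b'|\le2$. For $\delta>0$ and $|z|\le\delta$, we define
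\[
\Pi_\eps(z):=\alpha+\int_{-\delta}^z\Big[(c+\delta)\frac am+\delta|b'|\Big],\qquad\Xi_\eps(z):=\int_0^z\frac m{\Pi_\eps}.
\]
We have $0\le m-1\le|c|\sqrt\tau+|c|\sqrt{\tau/\eps}\,P_\eps'(z/\eps)$, and the last term has integral $2|c|\sqrt{\tau\eps}$. Thus $m\to1$ in $L^1(-\delta,\delta)$.

By concavity, $P_\eps'\to\ind_{(-1,1)}$ almost everywhere. The convergence holds in $L^1(\R)$ too, because $\int_\R P_\eps'=2$. Since $P_\eps'\le2$, for $z\ne0$ we get
\[
\int_{-\delta}^z\frac am=\int_{-\delta}^z\frac1m+\int_{-\delta/\eps}^{z/\eps}\frac{P_\eps'(s)^2\,ds}{\sqrt{1+\tau c^2+\frac\tau\eps c^2P_\eps'(s)^2}}\ \longrightarrow\ z+\delta+\ell_*\ind_{\{z>0\}} .
\]
The left-hand side is monotone in $z$. Hence, up to errors $O(\delta)+o(1)$, the function $\Pi_\eps$ takes values between $\alpha$ and $\alpha+c\ell_*$; it equals the first number at each $z<0$ and the second at each $z>0$. By \eqref{e:alpha}, we can fix small $\delta,\beta>0$ such that $\beta\le\Pi_\eps\le1/\beta$ for small $\eps$, and
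\[
\liminf_{\eps\to0}\Pi_\eps(z)\ge\alpha^-+\beta\quad\text{for }z<0,\qquad\limsup_{\eps\to0}\Pi_\eps(z)\le\alpha^+-\beta\quad\text{for }z>0 .
\]
Consequently $\Xi_\eps$ is $C^2$ and, uniformly in $[-\delta,\delta]$,
\begin{equation}\label{e:Xi}
\Xi(z)-o(1)\le\Xi_\eps(z)\le\frac{|z|}\beta+o(1),\qquad\text{where}\quad\Xi(z):=\frac z{\alpha^\pm\mp\beta}\ \text{ for }\pm z\ge0 .
\end{equation}

\step{3}{An interior minimum.}
Let $\theta(t):=\gamma(t)-(t-t_0)^2$ and $\lambda(t):=\theta'(t)^2/c^2-1$, so that $\theta'(t_0)=c$ and $\lambda(t_0)=0$. On the closure of every sufficiently small disc $B$ centered at $(x_0,t_0)$, we have $|u|<\delta/2$ and, for small $\eps$,
\begin{equation}\label{e:small}
\theta'-\tau\theta''<c+\delta-|\lambda|\,|c+\delta|,\qquad\frac{|\lambda|}{2\beta}\le(1-|\lambda|)\,\delta .
\end{equation}
By the expansion of $u$, we may also assume that $\Xi(u)>\gamma(t)-x$ there, except on the curve $x=\gamma(t)$, where equality holds. Thus $\Xi(u)-\theta(t)+x>0$ on $\overline B\setminus\{(x_0,t_0)\}$.

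The functions $u_\eps$ are bounded in $H^1$ near $(x_0,t_0)$. By Fatou's lemma, we can choose $B$ so that a subsequence is bounded in $H^1(\de B)$. Along a further subsequence, $u_\eps\to u$ uniformly on $\de B$ and almost everywhere in $B$. By Step 1, $|u_\eps|<\delta$ in $\overline B$ for small $\eps$, so we can define
\[
Y_\eps:=\Xi_\eps(u_\eps)-\theta(t)+x\qquad\text{in }\overline B .
\]
The lower bound in \eqref{e:Xi} gives $Y_\eps\ge c_1>0$ on $\de B$, with $c_1$ independent of $\eps$. The upper bound, used at a point of convergence close to $(x_0,t_0)$, gives $\min_{\overline B}Y_\eps<c_1$ for small $\eps$. Hence $Y_\eps$ has an interior minimum.

\step{4}{Conclusion.}
At the minimum point, with all functions of $z$ evaluated at $u_\eps$, we have
\[
\de_xu_\eps=-\frac1{\Xi_\eps'},\qquad\de_tu_\eps=\frac{\theta'}{\Xi_\eps'},\qquad
-\de_{xx}u_\eps\le\frac{\Xi_\eps''}{(\Xi_\eps')^3},\qquad
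-\de_{tt}u_\eps\le\frac{\Xi_\eps''(\theta')^2}{(\Xi_\eps')^3}-\frac{\theta''}{\Xi_\eps'} .
\]
Substituting in \eqref{e:strong}, we obtain
\[
0\le\frac a{\Xi_\eps'}(\theta'-\tau\theta'')-\frac12\,\de_z\Big[\frac{1+\tau a(\theta')^2}{(\Xi_\eps')^2}\Big].
\]
Since $\Xi_\eps'=m/\Pi_\eps$, the expression in square brackets equals $(1+\lambda b)\Pi_\eps^2$. Dividing by $\Pi_\eps$, we find
\begin{align*}
0&\le\frac am(\theta'-\tau\theta'')-(1+\lambda b)\Pi_\eps'-\frac\lambda2\,\Pi_\eps b'\\
&\le\frac am\Big[\theta'-\tau\theta''-(1+\lambda b)(c+\delta)\Big]-|b'|\Big[(1+\lambda b)\delta-\frac{|\lambda|}{2\beta}\Big].
\end{align*}
By \eqref{e:small}, the last expression is negative. This contradiction proves \eqref{e:law}.
\end{proof}

\subsection{Sharpness of the condition \texorpdfstring{$\tau=o(\eps)$}{on the time scale}}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
(a) Take the family of Lemma \ref{l:profiles}(b) with $\delta=\sqrt{\tau/\eps}$. Then $\sigma_\eps+\vartheta_\eps\le C\sqrt{\tau/\eps}$, and Theorem \ref{t:main} applies.

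(b) We use a classical self-similar solution. Let $D=\R$, $u_M=h=F=0$, and define $g$ by
\[
g(1)=0,\qquad g'(x)=-2e^{(1-x^2)/4}\ \text{ for }x<1,\qquad g'(x)=-e^{(1-x^2)/4}\ \text{ for }x>1 .
\]
Let $\gamma(t):=\sqrt{1+t}$, $u(x,t):=g(x/\gamma(t))$ and $\mu:=\operatorname{sign}u$. Then $u\in\Uc$, and $u$ solves the heat equation off the curve $x=\gamma(t)$. On that curve its slopes are $\alpha^+=2/\gamma$ and $\alpha^-=1/\gamma$, so $\alpha^+-\alpha^-=2\gamma'$. Hence $(u,\mu)$ is the enthalpy solution.

If $\tau/\eps\not\to0$, then $\tau/\eps\to\kappa\in(0,+\infty]$ along a sequence. If minimizers converged weakly to $u$ along this sequence, Theorem \ref{t:law} would give $2\gamma'=2\gamma'/\sqrt{1+\kappa(\gamma')^2}$, which is false.

Subtracting $g$ from all competitors leaves the functional and the limit problem unchanged, and turns the data $(g,u_M,F)$ into $(0,-g,g')$. The initial temperature is now in $H^1(\R)$. For $d\ge2$, we use the same data in $D=\R\times(0,1)^{d-1}$ with Neumann conditions. By Fubini's theorem, the one-dimensional minimizers and the one-dimensional enthalpy solution remain such when they are extended as constants in the other variables.
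\end{proof}

\end{document}
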